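\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\mathbf T}
\newcommand{\LL}{\Lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Hf}{H^1_{\mathrm f}}
\newcommand{\ur}{\mathrm{ur}}
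\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Signed anticyclotomic main conjectures for abelian varieties of $\mathrm{GL}_2$-type without residual hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight two newform of level $N$, let $p\nmid N$ be a non-ordinary prime, and let $K$ be an imaginary quadratic field of discriminant prime to $pN$ such that $(f,K)$ is in the definite setting. We prove two results on the Sprung-type anticyclotomic main conjectures of Burungale, B\"uy\"ukboduk and Lei. Neither has any further hypothesis on the residual representation, the class number, $a_p(f)$, the Hecke field, or the splitting of $p$.
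\begin{itemize}
\item[1.] For every $p$, including $2$ and $3$, both signed Selmer groups are cotorsion with $\mu$-invariant zero, and are bounded integrally by their $p$-adic $L$-functions.
\item[2.] For odd $p$ and square-free $N$, both main conjectures hold, after the removal of an explicit factor in one exceptional case.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\in S_2(\Gamma_0(N))$ be a newform and $p\nmid N$ a prime such that $a_p(f)$ is not a $p$-adic unit. Let $K$ be an imaginary quadratic field with $(D_K,pN)=1$. Denote by $K_\infty$ its anticyclotomic $\ZZ_p$-extension and by $\LL$ the Iwasawa algebra of $\Gamma=\Gal(K_\infty/K)$. Factor $N=N^+N^-$ into its split and inert parts, and suppose that
\begin{itemize}
\item[(\textbf{def})] $N^-$ is square-free and has an odd number of prime factors.
\end{itemize}
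For $\bullet\in\{\sharp,\flat\}$, the theta elements of $f$ yield a $p$-adic $L$-function $L_p(f,K)^\bullet=(\cL^\bullet)^2\in\LL$. The signed main conjecture \cite[Conjecture 7.3]{BBL1} predicts that it generates the characteristic ideal of the dual of a Selmer group $\Sel_\bullet(K_\infty,A_f)$.

Extending work of Bertolini--Darmon \cite{BD}, Darmon--Iovita \cite{DI} and Pollack--Weston \cite{PW}, Burungale, B\"uy\"ukboduk and Lei \cite[Theorem 1.1]{BBL1} showed that the $p$-adic $L$-function lies in this ideal. They assume that $p\ge5$, together with the following.
\begin{itemize}
\item[(\textbf{cp})] The class number of $K$ is prime to $p$.
\item[(\textbf{Im})] The residual representation $\bar\rho_f$ satisfies a condition on its image.
\item[(\textbf{ram})] $\bar\rho_f$ is ramified at all $q\mid N^+$, and at all $q\mid N^-$ with $q^2\equiv1\bmod p$.
\item[(\textbf{iso})] If $p$ splits and $a_p(f)\neq0$, then $f$ is $p$-isolated.
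\item[(\textbf{rat})] If $p$ is inert, then $a_p(f)=0$ and $f$ has rational coefficients.
\end{itemize}
When $a_p(f)\ne0$ they obtain cotorsion for at least one of the two signs. Our first result removes all six assumptions and gives cotorsion for both signs.

\begin{theorem}\label{thm:A}
Let $f\in S_2(\Gamma_0(N))$ be a newform and let $p\nmid N$ be any non-ordinary prime for $f$, possibly $2$ or $3$. Let $K$ be an imaginary quadratic field with $(D_K,pN)=1$ satisfying \textup{(\textbf{def})}. Then for both $\bullet\in\{\sharp,\flat\}$ the element $L_p(f,K)^\bullet$ has $\mu$-invariant zero, the module $\Sel_\bullet(K_\infty,A_f)^\vee$ is $\LL$-torsion with $\mu$-invariant zero, and
\[
L_p(f,K)^\bullet\in\Char\bigl(\Sel_\bullet(K_\infty,A_f)^\vee\bigr).
\]
\end{theorem}

The second result determines the characteristic ideal. Let $\gamma$ be a generator of $\Gamma$, let $p^s$ be the degree of the maximal unramified subextension of $K_\infty/K$, and put $\omega_0=\gamma^{p^s}-1$.

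\begin{theorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that $p$ is odd and $N$ is square-free. Then, as ideals of $\LL$,
\[
\Char\bigl(\Sel_\bullet(K_\infty,A_f)^\vee\bigr)=
\begin{cases}
\bigl(\omega_0^{-2}L_p(f,K)^\sharp\bigr)&\text{if $p$ is inert, $a_p(f)=0$ and $\bullet=\sharp$},\\
\bigl(L_p(f,K)^\bullet\bigr)&\text{in all other cases}.
\end{cases}
\]
\end{theorem}

\begin{corollary}
Let $E/\QQ$ be an elliptic curve of conductor $N$, let $p$ be a prime of good supersingular reduction, and let $K$ be as above. The upper bounds in both signed main conjectures for $E$ hold. If $E$ is semistable and $p$ is odd, so do the equalities of Theorem~\ref{thm:B}. This includes the case $p=3$, $a_3(E)=\pm3$, and primes dividing Tamagawa numbers.
\end{corollary}

\begin{remark}
We do not prove equality when $p=2$ or when $N$ is not square-free. Both restrictions come from the Eisenstein congruence divisibility of Castella--Liu--Wan \cite{CLW}, which we use only for odd $p$ and square-free level. Theorem~\ref{thm:A} is independent of that result.
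\end{remark}

\begin{remark}
In \cite{BBL1} the $p$-adic $L$-function is written as $\cL^\bullet(\cL^\bullet)^\iota$, while the bound derived there \cite[Theorem 10.2]{BBL1} is for $(\cL^\bullet)^2$. By the functional equation of the theta elements, the two generate the same ideal when $a_p(f)=0$. For odd $p$ they do so in general if each $\Phi_n$ below is multiplied by the power of $\gamma$ that makes it $\iota$-invariant. Our proofs apply equally to that normalization.
\end{remark}

The closest earlier equality is due to Bertolini--Longo--Venerucci \cite{BLV}. It concerns elliptic curves and primes $p\ge5$, assumes (\textbf{cp}), a strengthening of (\textbf{ram}) and the surjectivity of $\bar\rho_f$, and leaves the exceptional case open. It does not require $N^+$ to be square-free. For the indefinite setting see \cite{CW,BBL2,LZ}; the last of these shows that the uncorrected equality fails in the indefinite exceptional case. For the cyclotomic main conjecture in square-free level see \cite{CLW2}.

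We now outline the proofs. Theorem~\ref{thm:A} follows the method of \cite{BD} in the form given by Howard \cite{How}. From Sweeting \cite{Swe} we borrow the idea of patching it along an ultrafilter, and that of allowing auxiliary primes whose Frobenius tends to complex conjugation. For $p=2$ we replace complex conjugation by an involution found in the image of the decomposition group at $2$. After patching, the localizations of the Heegner classes at $p$ are $Q$-systems in characteristic zero, so they satisfy the signed conditions by definition. This removes (\textbf{iso}). We prove that these conditions are isotropic by an elementary recursion (\S\ref{sec:local}), and compute their rank globally (\S\ref{sec:A}). Thus Theorem~\ref{thm:A} needs no construction of local points, which removes (\textbf{rat}). The vanishing of the analytic $\mu$-invariants follows Vatsal \cite{Vat}.

For Theorem~\ref{thm:B} we transfer the problem to congruent newforms, as W.~Zhang \cite{Zha} and Sweeting do. In \S\ref{sec:raise} we approximate $f$ by newforms of higher level. The auxiliary primes are chosen as in \cite{Ram,FKP}, and the newforms are then found by Newton's method in the Hecke algebra. For split $p$, under a condition at $2$, the lower bound comes from \cite{CLW} and the $p$-adic Waldspurger formula, in the spirit of \cite{CW}. The general case is reduced to this one by grouping four quadratic twists of $f$ in two different ways; compare the use of twists in \cite{BCS}. The sign $\sharp$ at inert primes needs one more input, namely Rubin's conjecture on local units \cite{BKO,BKNO}.

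\section{Set-up and notation}\label{sec:setup}

Fix $\bar\QQ\subset\mathbb C_p$. Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$ containing the coefficients of $f$, and let $\varpi$ be a uniformizer. Then $\LL=\cO[[\Gamma]]$, with maximal ideal $\fm$. We write $M^*=\Hom_\LL(M,\LL)$, and $k(\fP)$ for the residue field of a prime $\fP\subset\LL$. Pontryagin duals of Selmer groups carry the contragredient action of $\Gamma$.

We need a slightly wider setting. A \emph{datum} $(f,K,\eta)$ consists of $f$ and $K$ as in the introduction, except that $N^->1$ is only required to be square-free, and of a Dirichlet character $\eta$ with $\eta^2=1$ whose conductor $c$ is prime to $pND_K$. We require that $\eta=1$ if $p=2$, and that $2$ splits in $K$ if $c$ is even. The datum is \emph{definite} if (\textbf{def}) holds, and \emph{indefinite} otherwise. Let $T_f$ be the Tate module of $f$ over $\cO$. Put
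\[
T=T_f\otimes\eta,\qquad V=T[1/p],\qquad A=V/T,\qquad a=\eta(p)a_p(f).
\]

\subsection{Galois representations}
Inertia at $p$ acts on $T/\varpi$ through the fundamental characters of level two \cite[Theorem 2.6]{Edi}. So $T/\varpi$ is absolutely irreducible over $\QQ_p$ and has no inertia invariants. As $N^->1$, the form $f$ does not have CM, and $V$ is absolutely irreducible on every open subgroup of $G_\QQ$ \cite{Rib77}.

Over $\ZZ_p$, the module $T$ is the Tate module of a formal group $\cG$. No simple factor of $T/\varpi$ has an \'etale or multiplicative model. Hence, by \cite[\S3.3]{Ray}, Galois maps between finite flat group schemes over $\ZZ_p$ with these factors extend to the schemes, even for $p=2$. Moreover $H^1_{\rm fl}(\cO_k,\cG[b])=\Hf(k,T)/b$ for $k/\QQ_p$ finite and $0\neq b\in\cO$ (cf.~\cite[A.2.6]{Nek12}). We obtain the following.
\begin{itemize}
\item[(\textbf{fl})] Let $T'$ be the Tate module of a $p$-divisible group over $\ZZ_p$ with the same residual factors as $T$. Then every $G_{\QQ_p}$-map $T'\to T/b$ sends $\Hf(k,T')$ into $\Hf(k,T)/b$.
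\end{itemize}
For odd $p$, Fontaine--Laffaille theory shows that the $G_{\QQ_p}$-module $T/b$ and the class of $a$ modulo $b$ determine each other.

Fix an element $\sigma_0\notin G_K$ of an inertia group at a prime dividing $D_K$. It acts trivially on $T_f$ and on $T$.

\begin{lemma}\label{lem:tau}
There is $\tau\in G_\QQ\setminus G_K$ acting on $T_f$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in some basis. For odd $p$ we take $\tau$ to be a complex conjugation.
\end{lemma}
\begin{proof}
Let $p=2$. The image of $G_{\QQ_2}$ in $\GL(T_f)$ is an extension of $S_3$ by a pro-$2$ group. Let $C$ be a subgroup of order $3$ in the image of inertia. By the Frattini argument some element of the image inverts $C$. Every such element has trace zero and is non-scalar modulo $\varpi$. The determinant maps wild inertia onto $\ZZ_2^\times$, and since $C$ has odd order, it maps the centralizer of $C$ there onto $\ZZ_2^\times$ as well. So we may arrange that the determinant is $-1$. Finally, multiply by $\sigma_0$ if necessary.
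\end{proof}

\subsection{The anticyclotomic tower}
Let $F_n\subset K_\infty$ have degree $p^{s+n}$ over $K$. Put $\omega_n=\gamma^{p^{s+n}}-1$, $\LL_n=\LL/\omega_n$ and $\Phi_n=\omega_n/\omega_{n-1}$. The \emph{level} of a finite order character of $\Gamma$ is the least $n\ge0$ such that it factors through $\Gal(F_n/K)$. Let $K[m]$ be the ring class field of conductor $m$. Put $e=1$ for odd $p$ and $e=2$ for $p=2$. By class field theory, restriction is an isomorphism
\begin{equation}\label{eq:tower}
\Gal(K[cp^\infty]/K[cp^{n+e}])\simeq\Gal(K_\infty/F_n)\qquad(n\ge0).
\end{equation}

Let $\bT=T\otimes_\cO\LL$ be the usual deformation, so that $H^1(K,\bT/\omega_n)=H^1(F_n,T)$. For a rational prime $q$ put $K_q=K\otimes\QQ_q$ and $H_q=H^1(K_q,\bT)$. The induction of $\bT$ to $G_\QQ$ is the tensor product of the symplectic module $T$ with an orthogonal module. So Shapiro's lemma gives a symmetric $\LL$-bilinear Tate pairing $\langle\,,\rangle$ on $H_q$; it is the usual pairing composed with complex conjugation in one variable. Let $\Sigma$ be the set of primes dividing $pNc$. For $q\in\Sigma\setminus\{p\}$ the module $H_q$ is torsion, and we let $E$ be a generator of $\prod_{q\in\Sigma\setminus\{p\}}\Char H_q$.

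\section{$p$-adic $L$-functions}\label{sec:L}

\subsection{The Sprung factorization}
Define $r_n=(u_n,v_n)\in\LL^2$ by
\[
r_0=(1,0),\qquad r_1=(a,1),\qquad r_{n+1}=ar_n-\Phi_nr_{n-1}.
\]
Then $r_n\to0$, and modulo $a$ we have
\begin{equation}\label{eq:moda}
r_n\equiv\pm(\Phi_1\Phi_3\cdots\Phi_{n-1},0)\ \ (n\text{ even}),\qquad
r_n\equiv\pm(0,\Phi_2\Phi_4\cdots\Phi_{n-1})\ \ (n\text{ odd}).
\end{equation}
The following is the factorization of \cite{Spr} and \cite[\S3.2]{BBL1}.

\begin{lemma}\label{lem:sprung}
Let $x_n\in\LL_n$ satisfy $x_{n+1}\equiv ax_n-\Phi_nx_{n-1}\bmod\omega_n$ for $n\geq1$. There are unique $x^\sharp,x^\flat\in\LL$ with $x_n\equiv u_nx^\sharp+v_nx^\flat\bmod\omega_n$ for all $n\ge0$.
\end{lemma}
\begin{proof}
We have $\det(r_k,r_{k+1})=\omega_k/\omega_0$, and this divides $\det(r_k,r_n)$ for $n\ge k$. For existence we may assume $x_0=x_1=0$. If $x_k=0$ for $k\le n$, then $x_{n+1}=\omega_ny$ for some $y$. Subtracting the sequence attached to $\omega_0y(-v_n,u_n)$ makes $x_k=0$ for $k\le n+1$. These corrections tend to zero. For uniqueness, Cramer's rule shows that a pair giving the zero sequence has entries in $(u_n,v_n,u_{n+1},v_{n+1})$ for every $n$.
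\end{proof}

\subsection{Theta elements}
Let $S$ be a square-free product of inert primes outside $\Sigma$. Write $\Sh_S$ for the Shimura set or curve of discriminant $N^-S$ and Eichler level $N^+$, and call $S$ \emph{definite} or \emph{indefinite} accordingly. It carries a compatible sequence of special points $x_m$ of conductor $cp^m$, on which $\Gal(K[cp^m]/K)$ acts, with
\begin{equation}\label{eq:trace}
\Tr x_{m+1}=T_px_m-x_{m-1}\quad(m\ge1),\qquad u\Tr x_1=(T_p-b)x_0 .
\end{equation}
Here $u=[\cO_c^\times:\ZZ^\times]$ is a $p$-adic unit, $\cO_c\subset K$ being the order of conductor $c$. The element $b$ is the sum of the two Frobenius elements above $p$ if $p$ splits, and is $0$ otherwise.

Suppose the datum is definite. Let $\phi:\Sh_1\to\cO$ be the eigenfunction attached to $f$, normalized to be non-zero modulo $\varpi$. Regard $\eta|_{G_K}$ as a ring class character of conductor $c$, and put
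\begin{equation}\label{eq:theta}
\cL_n=\eta(p)^n\sum_{\sigma\in\Gal(K[cp^{n+e}]/K)}\eta(\sigma)\phi(\sigma x_{n+e})\,\sigma^{-1}\in\LL_n,
\qquad P=\sum_{\sigma\in\Gal(K[c]/K)}\eta(\sigma)\phi(\sigma x_0).
\end{equation}
Lemma~\ref{lem:sprung} gives $\cL^\sharp,\cL^\flat\in\LL$. We have $\cL^\sharp\equiv\cL_0$ and $\cL^\flat\equiv\cL_1-a\cL_0$ modulo $\omega_0$. For odd $p$, \eqref{eq:trace} therefore gives
\begin{align}
&\cL^\bullet(\mathbf 1)\in\cO^\times P&&\text{if $\bullet=\flat$ or $p$ splits},\label{eq:value}\\
&(p+1)\cL^\sharp+a\cL^\flat\in\omega_0\LL&&\text{if $p$ is inert},\label{eq:bottom}
\end{align}
where $\mathbf 1$ is the trivial character of $\Gamma$.

\subsection{Non-vanishing modulo $\varpi$}
\begin{proposition}\label{prop:mu}
For every definite datum, $\cL^\sharp$ and $\cL^\flat$ are non-zero modulo $\varpi$.
\end{proposition}
\begin{proof}
By \eqref{eq:moda} it suffices to show that $\cL_n\not\equiv0$ for all large $n$. We follow \cite{Vat} and \cite[\S5]{CH}. Let $B$ be the definite quaternion algebra of discriminant $N^-$.

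Let $\psi\neq0$ be a smooth $\bar{\mathbb F}_p$-valued function on $B^\times\backslash\hat B^\times/\hat\QQ^\times$, spherical at $p$, with the Hecke eigenvalues of $f$ at almost all primes. It does not factor through the reduced norm. Otherwise $a_r(f)\equiv r+1$ for almost all primes $r\equiv1$ modulo some integer prime to $p$, and every element of inertia at $p$ would have the eigenvalue $1$ on $T_f/\varpi$. By strong approximation, $\psi$ is not $\SL_2(\QQ_q)$-invariant for any $q\nmid N^-$.

Let $\Delta$ be the finite group $\Gal(K[cp^\infty]/K_\infty)$. Let $\Delta'$ be the subgroup represented by id\`eles with $p$-component in $K^\times\QQ_p^\times$. Then $\Delta'=\prod_{q\mid cD_K}\Delta_q$, where $\Delta_q$ is the torsion subgroup of $K_q^\times/\QQ_q^\times\cO_{c,q}^\times$. Represent $x_m$ by $\varsigma_m\varsigma$, with $\varsigma_m\in B_p^\times$ and $\varsigma$ supported at $c$, and put
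\[
\phi'(g)=\sum_{t\in\Delta'}\eta(t)\phi(gt\varsigma)\bmod\varpi .
\]
We claim that $\phi'\ne0$. Perform the sum one prime $q$ at a time, starting from a function $\psi$ as above which is spherical at $q$ and an eigenvector for $T_q$.
\begin{itemize}
\item[$\circ$] Let $q\mid D_K$. The sum is over the two ends of an edge of the tree. If it vanished, $\psi$ would be invariant under both vertex stabilizers, hence under $\SL_2(\QQ_q)$.
\item[$\circ$] Let $q\mid c$ be inert, so that $q$ is odd and $q\,\|\,c$. The sum is over the neighbours of a vertex, weighted by a non-constant function on $\mathbb P^1(\mathbb F_q)$ of sum zero. Decomposing it under a unipotent subgroup that moves it, one sees that its translates span all functions of sum zero. If the sum vanished, $\psi$ would be constant on the neighbours of every vertex, hence $\SL_2(\QQ_q)$-invariant.
\item[$\circ$] Let $q^k\,\|\,c$ with $q$ split. The operator is $\sum_{x\in(\ZZ/q^k)^\times}\eta_q(x)\left(\begin{smallmatrix}1&x/q^k\\0&1\end{smallmatrix}\right)$. The unipotent group acts non-trivially on the representation generated by $\psi$, so this has a non-zero Whittaker functional. The functional is non-zero on $\psi$, because a spherical Whittaker eigenfunction is determined by its value at $1$. The operator multiplies this value by a Gauss sum, which is a $p$-adic unit.
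\end{itemize}
This proves the claim. Up to sign, $\phi'$ is invariant under an open compact subgroup with reduced norm $\hat\ZZ^\times$. Let $U$ be an open normal subgroup of it fixing $\phi'$. The larger group permutes transitively the fibres of the reduced norm on $B^\times\backslash\hat B^\times/U$, so $\phi'$ is non-constant on each fibre.

Let $\mathcal R$ be a set of id\`eles representing $\Delta/\Delta'$. By \eqref{eq:tower}, the coefficients of $\cL_n$ modulo $\varpi$ are, up to sign, the sums $\sum_{t\in\mathcal R}\eta(t)\phi'(\sigma t\varsigma_{n+e})$ for $\sigma\in\hat K^\times$. The $p$-components of the $t\in\mathcal R$ are distinct modulo $K^\times\QQ_p^\times$. In this situation \cite[Corollary 2.10]{CV} says that, for large $n$, the set of tuples $(\sigma t\varsigma_{n+e})_{t\in\mathcal R}$ in $(B^\times\backslash\hat B^\times/U)^{\mathcal R}$ contains a whole product of fibres. Varying one coordinate shows that the sums do not all vanish.
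\end{proof}

\section{$Q$-systems and signed local conditions}\label{sec:local}

\subsection{Definition and isotropy}
Put $H=H_p$. As $H^0(K_p,T/\varpi)=H^2(K_p,T/\varpi)=0$, the module $H$ is free of rank four, its pairing is perfect, and $H/\omega_nH=H^1(F_n\otimes\QQ_p,T)$. Let $H_{{\rm f},n}\subset H/\omega_nH$ be the Bloch--Kato subgroup. It is isotropic, and the quotient by it has no $\cO$-torsion.

\begin{defn}
A \emph{$Q$-system} is a pair $d=(d^\sharp,d^\flat)\in H^2$ such that $d_n:=u_nd^\sharp+v_nd^\flat$ maps into $H_{{\rm f},n}$ for every $n\ge0$. Let $\cQ$ be the module of $Q$-systems, and let $H^\bullet\subset H$ be the saturation of $\{d^\bullet:d\in\cQ\}$. The group $\Sel_\bullet(K_\infty,A)\subset H^1(K_\infty,A)$ consists of the classes that are locally trivial away from $p$ and annihilate $H^\bullet$ under local duality. For $\eta=1$ we write $A=A_f$.
\end{defn}

By Lemma~\ref{lem:sprung}, $Q$-systems correspond to sequences of Bloch--Kato classes with the trace relation of \cite[Definition 4.1]{BBL1}.

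\begin{proposition}\label{prop:iso}
For $d,d'\in\cQ$ we have $\langle d^\sharp,d'^\sharp\rangle=\langle d^\flat,d'^\flat\rangle=0$. If $a\ne0$, then also $\langle d^\sharp,d'^\flat\rangle+\langle d^\flat,d'^\sharp\rangle=0$.
\end{proposition}
\begin{proof}
By the isotropy of $H_{{\rm f},n}$ and $H_{{\rm f},n-1}$, the elements
\[
A_n=\frac{\langle d_n,d'_n\rangle}{\omega_n},\qquad
B_n=a\,\frac{\langle d_n,d'_{n-1}\rangle+\langle d_{n-1},d'_n\rangle}{\omega_{n-1}}
\]
lie in $\LL$. The recursion for $r_n$ gives, for $n\ge1$,
\[
\Phi_{n+1}A_{n+1}=a^2A_n-B_n+\Phi_nA_{n-1},\qquad B_{n+1}=2a^2A_n-B_n .
\]
Suppose that some $A_n\ne0$. Divide both sequences by the largest power of $\varpi$ dividing all the $A_n$. By the first relation the $B_n$ remain integral. Now work modulo $\varpi$, where $\Phi_n=(\gamma-1)^{\deg\Phi_n}$. There $B_1=\pm B_n$ is divisible by $\Phi_n$ for all $n$, so every $B_n$ vanishes. Then $A_{n-1}=(\Phi_{n+1}/\Phi_n)A_{n+1}$ for all $n$, so every $A_n$ is infinitely divisible by $\gamma-1$ and vanishes too. This contradicts the normalization.

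Thus the quadratic form $(x,y)\mapsto\langle xd^\sharp+yd^\flat,xd'^\sharp+yd'^\flat\rangle$ vanishes at every $r_n$. If $a=0$, use $r_0$ and $r_1$. If $a\neq0$, then $r_0,r_1,r_2$ are pairwise independent, so the form is zero.
\end{proof}

Call a submodule \emph{Lagrangian} if it equals its orthogonal complement. A Lagrangian in $H$ is reflexive, hence free of rank two. We show in Proposition~\ref{prop:ann} that $H^\bullet$ is one.

\begin{remark}
The kernel of the Coleman maps $\mathrm{Col}^\bullet$ of \cite[\S4]{BBL1} has rank two, and is the annihilator of the $\bullet$-components of certain $Q$-systems. It contains $H^\bullet$ by Proposition~\ref{prop:iso}, so it equals $H^\bullet$. Our Selmer groups are therefore those of \cite{BBL1} whenever the latter are defined.
\end{remark}

The rest of this section is needed only for Theorem~\ref{thm:B}, and assumes $p$ odd.

\subsection{The split case}
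Let $p=\fp\bar\fp$. Then $H=H_\fp\oplus H_{\bar\fp}$ is a sum of two Lagrangians. Fix a place $w\mid\fp$ of $K_\infty$. For $\chi$ of level $n$ and $z\in H_{{\rm f},n}$, put $\log_\chi z=\sum_{\sigma\in\Gal(F_n/K)}\chi(\sigma)^{-1}\log_w(\sigma z)\in\mathbb C_p$.

\begin{proposition}\label{prop:split}
There is a $Q$-system $d=d_\fp$ in $H_\fp$ with the following properties.
\begin{itemize}
\item[i)] Each of $d^\sharp,d^\flat$ maps to a generator of $\Hf(K_\fp,T)$.
\item[ii)] $\ord_p\log_\chi d_n=(n+1)/2$ for $\chi$ of level $n\ge1$.
\item[iii)] $d^\sharp$ and $d^\flat$ are linearly independent.
\end{itemize}
The same holds at $\bar\fp$, and $H^\bullet=\LL d_\fp^\bullet\oplus\LL d_{\bar\fp}^\bullet$ is a direct summand of $H$.
\end{proposition}
\begin{proof}
We use the construction of Kobayashi \cite{Kob} and B.~D.~Kim \cite{Kim}; compare \cite[\S4.2]{BBL1}. Since $T$ is determined by $a$, the group $\cG$ is the formal group with Lie algebra $\cO$ and Honda type $p-a\varphi+\varphi^2$. Let $W$ run through the unramified extensions of $\ZZ_p$ of $p$-power degree, with trace-compatible normal basis generators $\beta\in W$. Let $\varphi$ act on power series in $t-1$ by Frobenius on $W$ and by $t\mapsto t^p$. As both slopes are less than $1$, there is a series $G$ over $(W\otimes\cO)[1/p]$ with
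\[
(p-a\varphi+\varphi^2)G=p\beta t .
\]
By Honda theory \cite{Hon}, $G$ is the logarithm of a point of $\cG$ over $W[[t-1]]$. Let $y_m$ be the point over $W[\zeta_{p^m}]$ with logarithm $G^{\varphi^{-m}}(\zeta_{p^m})$, where the exponent acts on coefficients. The equation for $G$ gives
\[
\Tr y_{m+1}=ay_m-y_{m-1}\quad(m\ge1),\qquad\Tr y_1=(a-\varphi-\varphi^{-1})y_0 .
\]
For large $W$, take the trace of $y_{n+1}$ to $F_{n,w}$, and take zero at the other places. This sequence defines $d$.

The trace $y$ of $y_0$ to $\QQ_p$ has logarithm in $p\cO^\times$, so it generates $\Hf(\QQ_p,T)$. The images of $d^\sharp$ and $d^\flat$ are $(a-2)y$ and $-(p-1)y$, which proves i). Only the term $\beta t$ contributes to $\log_\chi d_n$. It gives a Gauss sum of conductor $p^{n+1}$ times a resolvent of $\beta$, which is a unit. This proves ii). If iii) failed, then by i) and ii) the class $d^\flat$ would map into $H_{{\rm f},n}$ for all $n$. But $\varprojlim H_{{\rm f},n}=0$, since the Kummer map of $\cG$ over $K_{\infty,w}$ is surjective \cite{CG}. The last assertion follows from i) and Proposition~\ref{prop:iso}.
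\end{proof}

\subsection{The inert case}
Let $p$ be inert. Guided by \eqref{eq:bottom}, put
\[
\cQ^0=\Bigl\{d\in\cQ:\ d^\natural:=\omega_0^{-1}\Bigl(d^\sharp+\frac{a}{p+1}d^\flat\Bigr)\in H\Bigr\}.
\]
Suppose first that $a=0$, and write $H_0$ for $H$. Rubin's conjecture, proved in \cite{BKO} for $p\geq5$ and in \cite{BKNO} for all odd $p$, states that $H_0=H_0^\sharp\oplus H_0^\flat$ with summands free of rank two. Here $H_0^\sharp$ consists of the classes that are Bloch--Kato at all characters of positive even level, and $H_0^\flat$ of those that are so at all other finite order characters. Put
\[
\omega_n^\sharp=\omega_0\prod_{k\le n\text{ odd}}\Phi_k,\qquad\omega_n^\flat=\prod_{0<k\le n\text{ even}}\Phi_k .
\]
The image of $\omega_n^\sharp H_0^\sharp\oplus\omega_n^\flat H_0^\flat$ modulo $\omega_n$ lies in $H_{{\rm f},n}$, is saturated, and has the same rank. So it equals $H_{{\rm f},n}$. For general $a$ we identify $H/a$ with $H_0/a$ as in \S\ref{sec:setup}. By (\textbf{fl}),
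\begin{equation}\label{eq:rubin}
H_{{\rm f},n}\ \text{and}\ \omega_n^\sharp H_0^\sharp\oplus\omega_n^\flat H_0^\flat\ \text{have the same image in}\ H/(a,\omega_n).
\end{equation}

\begin{proposition}\label{prop:inert}
Let $a\ne0$ and $d\in\cQ^0$. Then $d^\natural\in H_0^\sharp$ and $d^\flat\in H_0^\flat$ modulo $a$. If $d^\flat\notin\fm H$, then $d^\natural\notin\fm H$.
\end{proposition}
\begin{proof}
For even $n$ we have $d_n\equiv\pm\omega_n^\sharp d^\natural\bmod a$. By \eqref{eq:rubin}, the component $y\in H_0^\flat/a$ of $d^\natural$ satisfies $\omega_n^\flat\mid\omega_n^\sharp y$. If $y\neq0$, divide it by the largest possible power of $\varpi$ and reduce modulo $\varpi$. The divisibility persists because $\omega_n^\flat$ is distinguished. This is absurd, as $\deg\omega_n^\flat-\deg\omega_n^\sharp\to\infty$ for even $n$. Odd $n$ give the assertion for $d^\flat$ in the same way.

Suppose that $d^\natural\in\fm H$. Then $d^\natural\equiv x_1e_1+x_2e_2\bmod a$, where $x_k\in\fm$ and the $e_k\in H$ lift a basis of $H_0^\sharp/a$. By \eqref{eq:rubin} there are $e_k'\equiv\omega_2^\sharp e_k\bmod a$ in $H$ that map into $H_{{\rm f},2}$. Now
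\[
d_2=(a^2\omega_0-\omega_2^\sharp)d^\natural+a\Bigl(1-\frac{a^2-\Phi_1}{p+1}\Bigr)d^\flat .
\]
Hence $d_2+x_1e_1'+x_2e_2'=az$ with $z\equiv d^\flat\bmod\fm H$. Since $H_{{\rm f},2}$ is saturated, $z$ maps into it. By \eqref{eq:rubin} this forces $z\in\fm H$.
\end{proof}

\section{Selmer groups}\label{sec:Sel}

In \S\S\ref{sec:Sel}--\ref{sec:A} the prime $p$ is arbitrary.

\subsection{Patching}
Fix a non-principal ultrafilter on the set of indices $i\in\mathbb N$. The words ``almost all $i$'' and all limits over $i$ refer to it. Let $\Omega$ be the compositum of $K_\infty$, the splitting field of $T_f$, and finitely many quadratic fields including that of $\eta$. Following \cite{Swe}, an \emph{ultraprime} $\ell$ is a sequence of primes $\ell_i\to\infty$, with Frobenius elements tending to $\tau$ in $\Gal(\Omega/\QQ)$, together with a sign $\epsilon_\ell=\pm1$. A \emph{string} $S$ is a finite ordered set of ultraprimes that are distinct for almost all $i$. We write $S_i$ for the product of their $i$-th terms, and $S\ell$ for $S$ followed by $\ell$.

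Put $T^+=(\tau-\epsilon_\ell)T_f\otimes\eta$. It is a direct summand of $T$ of rank one, by Lemma~\ref{lem:tau}. Let $\fa$ run through the ideals $(p^k,\omega_k)$. For almost all $i$ the group $G_{K_{\ell_i}}$ acts trivially on $\bT/\fa$. Evaluation at a Frobenius element and at a tame generator therefore identifies the limit $H_\ell$ of the groups $H^1(K_{\ell_i},\bT/\fa)$ with $\bT^2$. It contains two Lagrangians: the unramified classes $H_\ell^\ur$, and the classes $H_\ell^{\rm ord}$ with values in $T^+\otimes\LL$. We can write
\[
H_\ell^\ur=H_\ell^0\oplus\LL e_\ell^\ur,\qquad H_\ell^{\rm ord}=H_\ell^0\oplus\LL e_\ell^{\rm ord},\qquad\langle e_\ell^\ur,e_\ell^{\rm ord}\rangle=1,
\]
where $H_\ell^0$ is their intersection. Let $v_\ell$ and $\partial_\ell$ denote the coefficients of $e_\ell^\ur$ and $e_\ell^{\rm ord}$. Thus $v_\ell$ is the value at Frobenius modulo $T^+\otimes\LL$, and $\partial_\ell$ is the value on inertia.

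Since $H^0(K,T/\varpi)=0$, the functor $M\mapsto H^1(G_{K,\Sigma\cup S_i},\bT\otimes M)$ on finite $\LL$-modules is left exact. It equals $\Hom_\LL(Y_i,M)$, where $Y_i=H^1(G_{K,\Sigma\cup S_i},\bT\otimes\LL^\vee)^\vee$. The number of generators of $Y_i$ is bounded independently of $i$. Let $Y_S$ be the inverse limit over $\fa$ of the ultraproducts of the $Y_i/\fa$. We regard $\Hom_\LL(Y_S,M)$ as the group of patched classes with coefficients in $\bT\otimes M$. Pairing with a local class is natural in $M$, so it defines a map $j$ as below. Poitou--Tate duality for the finite modules $\bT/\fa$ gives in the limit an exact sequence
\begin{equation}\label{eq:PT}
Y_S^*\xrightarrow{\ \loc\ }\bigoplus_{q\in\Sigma\cup S}H_q\xrightarrow{\ j\ }Y_S,\qquad\xi(j(z))=\langle z,\loc\xi\rangle .
\end{equation}
Note that $Y_S=Y_{S\ell}/j(H_\ell^\ur)$. For a submodule $\cF\subset H$, put
\[
Y_S(\cF)=Y_S\Big/j\Bigl(\cF\oplus\bigoplus_{\ell\in S}H_\ell^{\rm ord}\Bigr),\qquad
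X_S(\cF)=Y_S(\cF)\Big/j\Bigl(\bigoplus_{q\in\Sigma\setminus\{p\}}H_q\Bigr),\qquad X_S^\bullet=X_S(H^\bullet).
\]
Complex conjugation identifies $X_\emptyset^\bullet$ with $\Sel_\bullet(K_\infty,A)^\vee$.

\begin{lemma}\label{lem:pres}
The module $Y_S(0)$ has a presentation with two more generators than relations. In particular, $X_S(0)$ has rank at least two. If $\cF$ is Lagrangian and $X_S(\cF)$ is torsion, then $Y_S(\cF)$ has a square presentation whose determinant generates $E\cdot\Char X_S(\cF)$.
\end{lemma}
\begin{proof}
The cohomology of $G_{K,\Sigma\cup S_i}$ on $\bT/\fa$ is computed by a minimal complex $C^1\to C^2$ of free $\LL/\fa$-modules. Their ranks are bounded, and $\operatorname{rank}C^1-\operatorname{rank}C^2=2$ by the Euler characteristic formula. For almost all $i$, the group $H^2$ surjects onto $\bigoplus_{\ell\in S}H^2(K_{\ell_i},\bT/\fa)$, which is free of rank $2|S|$. Splitting this off $C^2$ and transposing, we get a presentation of $Y_i/\fa$ with $2+2|S|$ more generators than relations. Let $\fa$ shrink with $i$ and take the limit of the matrices. Each $H_\ell^{\rm ord}$ adds two relations, and so does a Lagrangian $\cF$. Finally, if $X_S(\cF)^*=0$, then $\bigoplus_{q\in\Sigma\setminus\{p\}}H_q$ injects into $Y_S(\cF)$ by \eqref{eq:PT}.
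\end{proof}

\subsection{Changing one local condition}
\begin{lemma}\label{lem:switch}
Let $\cF=\cF_0\oplus\LL z$ and $\cF'=\cF_0\oplus\LL z'$ be Lagrangians in $\bigoplus_{q\in\Sigma\cup S}H_q$ with $\langle z,z'\rangle=1$. Put $X=Y_S/j(\cF)$ and $X'=Y_S/j(\cF')$. Suppose that $\kappa\in Y_S^*$ satisfies $\loc\kappa\in\theta z+\cF_0$ with $\theta\ne0$. Then $X$ has rank one if and only if $X'$ is torsion, and in that case
\[
\frac{(\theta)^2}{\Char X'}=\frac{\Char(X^*/\LL\kappa)^2}{\Char X_\tor}.
\]
\end{lemma}
\begin{proof}
Let $y,y'$ be the images of $z,z'$ in $Z=Y_S/j(\cF_0)$, so that $X=Z/\LL y$ and $X'=Z/\LL y'$. Since $\cF$ is Lagrangian, $X^*$ consists of the classes $\xi$ with $\loc\xi\in\cF$, and the coefficient of $z$ in $\loc\xi$ is $\xi(y')$. By \eqref{eq:PT}, the annihilator of $y$ is $I=\{\xi(y'):\xi\in X^*\}$, which contains $\theta$. So $y$ is torsion and $y'$ is not. This proves the first assertion.

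If $X$ has rank one, then $Z^*=X^*$ is free on some $\xi$, and $\xi(Z)$ has finite index in $\LL$. Hence $I=(\xi(y'))$ and
$\Char X'=I\cdot\Char Z_\tor=I^2\cdot\Char X_\tor$. On the other hand $(\theta)=I\cdot\Char(X^*/\LL\kappa)$.
\end{proof}

\subsection{The choice of auxiliary primes}\label{ss:cheb}
Put $\fG=\prod_iG_\Omega$. A patched class $\xi$ with coefficients in $\bT\otimes M$ restricts to a $G_K$-equivariant homomorphism $\fG\to\bT\otimes M$. Given $S$, a sign, and $h=(h_i)\in\fG$, the Chebotarev theorem provides an ultraprime $\ell=\ell(h)$ such that $\Fr_{\ell_i}=\tau h_i$ on any prescribed finite Galois extension of $\QQ$ depending on $i$. We take these extensions large enough to split all cocycles modulo $(p^i,\omega_i)$ that are unramified outside $\Sigma\cup S_i$. Then
\begin{equation}\label{eq:vl}
v_\ell(\xi)=\xi(\tau^2)+\xi(\tau^{-1}h\tau)+\xi(h)\bmod T^+\otimes M .
\end{equation}
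Let $y_\ell\in Y_S$ be the image of $j(e_\ell^{\rm ord})$, so that $v_\ell(\xi)=\xi(y_\ell)$.

\begin{lemma}\label{lem:cheb}
Let $\fP\subset\LL$ be a prime of height at most one, and let $0\ne\xi\in\Hom(Y_S,\LL/\fP)$. Then $h\mapsto v_{\ell(h)}(\xi)$ is non-constant for at least one sign, and for both signs if $\fP=0$. In particular, the elements $y_\ell$ span $Y_S\otimes k(\fP)$.
\end{lemma}
\begin{proof}
Write $\bT\otimes k(\fP)=T\otimes\chi$, with $\chi$ a character of $\Gamma$. If $\chi$ has finite order, then $k(\fP)$ has characteristic zero. A commutator with $\sigma_0$ gives $g\in G_K$ acting trivially on $T$ and mapping to $\gamma^2$. The image of $G_K$ in $\GL(T)$ also contains a homothety of infinite order \cite{Bog}. One of these gives a central element of $\Gal(\Omega/K)$ acting on $T\otimes\chi$ by a scalar other than $1$. By inflation--restriction, $\xi$ is non-zero on $\fG$.

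The map $\xi'(h)=\tau\xi(\tau^{-1}h\tau)$, with $\tau$ acting through $T_f$, is equivariant with values in $T\otimes\chi^{-1}$. If \eqref{eq:vl} is constant for the sign $\epsilon$, then $\xi+\epsilon\xi'$ takes values in $T^+\otimes k(\fP)$.

Suppose that $\chi$ has infinite order. Conjugation by $g$ separates the two terms, so $\xi(\fG)$ spans the line $T^+\otimes k(\fP)$. This line is then stable under $G_K$ and $\tau$, contradicting absolute irreducibility. Suppose that $\chi$ has finite order. The span of the values of $\xi+\epsilon\xi'$ is stable under an open subgroup, so it is zero. This cannot happen for both signs.
\end{proof}

\section{Heegner point bipartite Euler systems}\label{sec:ES}

\subsection{Hecke modules}
In this subsection and the next, fix $k\ge1$. The letter $\ell$ denotes an actual inert prime outside $\Sigma$, with a sign $\epsilon_\ell$, whose Frobenius $\Fr$ acts on $T_f/p^k$ as $\tau$ does. The letter $S$ denotes a square-free product of primes from a fixed finite set of these.

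Let $R^{\rm u}$ be the universal deformation ring of $T_f/\varpi$, with cyclotomic determinant and with ramification allowed at $\Sigma$ and at this set. Put $R=R^{\rm u}[T_p,w_\ell]$, with one variable $w_\ell$ for each $\ell$. Map $R$ to $\cO$ using $T_f$ and the values $a_p(f)$, $\epsilon_\ell$.

We extend scalars of all Hecke modules to $\cO$ and localize them at the maximal ideal attached to $T_f/\varpi$. They become $R$-modules, where $w_\ell$ acts on $\Sh_S$ through a uniformizer of the local division algebra if $\ell\mid S$, and as $\epsilon_\ell$ otherwise. For definite $S$ let $M_S$ be the localization of $\cO[\Sh_S]$. For indefinite $S$ let $\cT_S$ be the localized Tate module of the Jacobian $J_S$. By \cite{Car}, $\cT_S=(R^{\rm u})^2\otimes_{R^{\rm u}}M_S$ for an $R$-module $M_S$, with Galois acting on the first factor. In both cases put $\overline M_S=M_S\otimes_R\cO/p^k$.

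Localization kills Eisenstein modules, so degrees of divisors can be ignored. It also makes the natural pairing on a Shimura set perfect, even when $p\le3$ divides the orders of the stabilizers. Indeed, let $r$ be a good prime with $r\equiv-1$ modulo $4$ (if $p=2$) or modulo $3$ (if $p=3$). The $p$-subgroups of a stabilizer act freely on the $r+1$ neighbours, so $T_r$ kills the cokernel of the pairing. We can choose $r$ with $a_r(f)$ a unit, since inertia at $p$ contains an element with such a determinant and with unit trace.

Let $\phi_S:\overline M_S\to\cO/p^k$ be linear. For definite $S$, formula \eqref{eq:theta} defines $\cL_{S,n}\in\LL_n/p^k$. For indefinite $S$, the functional gives a map $\cT_S\to T_f/p^k$. Apply it to the Kummer class of $\eta(p)^nx_{n+e}$, twist by $\eta$, and corestrict to $F_n$. This defines $\kappa_{S,n}\in H^1(F_n,T/p^k)$, unramified outside $\Sigma\cup S$. By (\textbf{fl}), its localization at $p$ lies in $H_{{\rm f},n}/p^k$.

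\subsection{Reciprocity laws}
The two laws below are those of \cite{BD}. We check that they need no multiplicity one hypothesis. For the reduction of Shimura curves and of their special points we use \cite[\S\S3--4]{Rib90}, \cite[\S\S5, 8, 9]{BD} and \cite[\S1]{Nek12}.

\begin{proposition}\label{prop:rec}
For indefinite $S$, the restriction of $\kappa_{S,n}$ to any $\ell\mid S$ takes values in $T^+\otimes\LL_n/p^k$. For every $S$ and $\ell\nmid S$ there is a map $\pi:\overline M_{S\ell}\to\overline M_S$, bijective if $p$ is odd, with the following property. Put $\phi_{S\ell}=\phi_S\circ\pi$. For a suitable compatible sequence of special points on $\Sh_{S\ell}$ and all $n$,
\[
\partial_\ell\kappa_{S\ell,n}=\cL_{S,n}\quad(S\text{ definite}),\qquad v_\ell\kappa_{S,n}=\cL_{S\ell,n}\quad(S\text{ indefinite}).
\]
\end{proposition}
\begin{proof}
\emph{Let $S$ be definite.} By the theorem of \v Cerednik and Drinfeld, $J_{S\ell}$ has toric reduction at $\ell$. Let $\mathcal X$ be its localized character group, on which $\Fr$ acts as $w_\ell$. There is an exact sequence
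\[
0\to\Hom(\mathcal X,\cO(1))\to\cT_{S\ell}\to\mathcal X\to0 .
\]
As $\Fr$ is residually non-scalar, $R^2$ has a basis $e_-$, $e_+=(\Fr-w_\ell)e_-$. The submodule $e_+\otimes M_{S\ell}$ is saturated and agrees rationally with the toric part, so it is the toric part. A generator of tame inertia acts by $e_-\mapsto e_-+te_+$, for a matrix entry $t\in R$ which maps to $0$ in $\cO$. Hence the localized component group $\Phi$, which is the cokernel of monodromy, is $M_{S\ell}/t$.

The toric part maps to $T^+/p^k$. By $\ell$-adic uniformization, the Kummer class of a point of $J_{S\ell}(K_\ell)$ comes from the toric part, and its value on inertia represents the image of the point in $\Phi$. Since $\ell$ splits completely in $K[cp^m]/K$, this proves the first assertion.

The vertices of the dual graph form two copies of $\Sh_S$, exchanged by $w_\ell$. The localized pairings on edges and vertices are perfect, so $\Phi$ is also the cokernel of the Laplacian
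\[
\begin{pmatrix}\ell+1&-T_\ell\\-T_\ell&\ell+1\end{pmatrix}\quad\text{on }M_S^2 .
\]
Under this identification a divisor maps to the sum of the vertices to which it reduces. Tensoring the two descriptions of $\Phi$ with $\cO/p^k$ gives an isomorphism $\pi$. Heegner points reduce, Galois equivariantly, to Gross points of the same conductor in one copy of $\Sh_S$. The first law follows.

\emph{Let $S$ be indefinite}, and write $\epsilon=\epsilon_\ell$. The supersingular points of $\Sh_S$ modulo $\ell$ form $\Sh_{S\ell}$, and $\Fr$ acts on them as $w_\ell$. Taking divisor classes in $J_S(\mathbb F_{\ell^2})$ gives
\begin{equation}\label{eq:AJ}
M_{S\ell}\to\cT_S/(\Fr^2-1)\to\cT_S/(\Fr-\epsilon).
\end{equation}
After tensoring with $\cO/p^k$ the target is $\overline M_S$, and this defines $\pi$. Heegner points reduce equivariantly to Gross points, so the second law holds by construction.

It remains to prove that this $\pi$ is bijective for odd $p$. Now take $e_\pm$ to be an eigenbasis for $\Fr$ over $R^{\rm u}$, where $e_-$ has eigenvalue $\epsilon+\upsilon$ with $\upsilon$ in the maximal ideal. Consider the localized Tate module of the curve with $\Gamma_0(\ell)$-level added. Let $\cT'=(R^{\rm u})^2\otimes M'$ be its part on which the Atkin--Lehner involution at $\ell$ is $-\epsilon$. Tame inertia again acts by $e_-\mapsto e_-+te_+$. Both $t$ and $\upsilon$ map to $0$ in $\cO/p^k$. On $M'[1/p]$, the element $t$ vanishes exactly on the $\ell$-old part, and $\upsilon$ exactly on the $\ell$-new part.

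The special fibre consists of two copies of $\Sh_S$ crossing at $\Sh_{S\ell}$. Its localized monodromy pairing is perfect, so the toric part of $\cT'$ is $e_+\otimes tM'$. In particular $tM'$ is saturated, whence $tM'=M'[\upsilon]$. The inertia invariants are $e_+\otimes M'\oplus e_-\otimes M'[t]$. Their quotient by the toric part is $\cT_S$, and the quotient of $\cT'$ by them is $M_{S\ell}^{w_\ell=\epsilon}$. The resulting extension of $M_{S\ell}^{w_\ell=\epsilon}$ by $\cT_S$ is the Tate module of the $1$-motive given by the classes of supersingular divisors. So, up to a unit, \eqref{eq:AJ} is the connecting map for $\Fr-\epsilon$, that is,
\[
\upsilon:M'/M'[t]\longrightarrow M'[t]/\upsilon M'[t].
\]
Its kernel is the image of $M'[\upsilon]=tM'$.

For surjectivity, let $\delta:M'\to M_S$ be induced by the degeneracy map. That map is the identity on one component and Frobenius on the other, so it induces $1-\epsilon\Fr$ on the subquotient $\cT_S$. This is a unit on $e_+$ and is $-\epsilon\upsilon$ on $e_-$. Hence $\delta$ induces $M'/tM'\simeq M_S$, and $\delta(M'[t])=\upsilon M_S=\delta(\upsilon M')$. Since $\upsilon M'\subset M'[t]$ and $\delta$ is injective on $M'[t]$, we get $M'[t]=\upsilon M'$. Thus \eqref{eq:AJ} induces $M_{S\ell}^{w_\ell=\epsilon}/t\simeq M_S/\upsilon$, and $\pi$ is bijective.
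\end{proof}

\subsection{The signed classes}\label{ss:signed}
We return to strings. Start with a surjective $R$-linear map $\phi:M_1\to\cO$ attached to $f$. Apply Proposition~\ref{prop:rec} successively to the members of $S$, with $k\to\infty$ as $i\to\infty$, to obtain functionals $\phi_{S_i}$. In the limit we get $\cL_{S,n}\in\LL_n$ or $\kappa_{S,n}\in\Hom(Y_S,\LL_n)$. By \eqref{eq:trace}, Lemma~\ref{lem:sprung} applies to the former, and to the values of the latter. We obtain $\cL_S^\bullet\in\LL$ for definite $S$ and $\kappa_S^\bullet\in Y_S^*$ for indefinite $S$, with
\begin{equation}\label{eq:laws}
\partial_\ell\kappa_{S\ell}^\bullet=\cL_S^\bullet,\qquad v_\ell\kappa_S^\bullet=\cL_{S\ell}^\bullet .
\end{equation}
The class $\kappa_S^\bullet$ lies in $H_\ell^{\rm ord}$ at each $\ell\in S$. The pair $\loc_p(\kappa_S^\sharp,\kappa_S^\flat)$ is a $Q$-system, since $H_{{\rm f},n}$ is closed. If $p$ is odd and inert, the analogue of \eqref{eq:bottom} holds for all these elements, so this $Q$-system lies in $\cQ^0$.

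\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{proposition}\label{prop:ann}
Let $S$ be definite, and let $\fP$ be a prime of height at most one with $\cL_S^\bullet\notin\fP$. Then the elements $j(\loc_p\kappa_{S\ell}^\bullet)$ span $X_S(0)\otimes k(\fP)$. Consequently $(X_S^\bullet)_\fP=0$, the classes $\loc_p\kappa_{S\ell}^\bullet$ span a plane in $H\otimes k(\fP)$, and $H^\bullet$ is Lagrangian.
\end{proposition}
\begin{proof}
By \eqref{eq:PT} and \eqref{eq:laws}, we have $j(\loc_p\kappa_{S\ell}^\bullet)+\cL_S^\bullet y_\ell=0$ in $X_S(0)$. Apply Lemma~\ref{lem:cheb}. The span in $H\otimes k(\fP)$ has dimension at least two by Lemma~\ref{lem:pres}, and is isotropic by Proposition~\ref{prop:iso}. Taking $\fP=0$ shows that $H^\bullet$ has rank two.
\end{proof}

Call $S$ \emph{good} (for $\bullet$) if $\cL_{S'}^\bullet$ or $\kappa_{S'}^\bullet$ is non-zero for every initial segment $S'$ of $S$, including $\emptyset$ and $S$.

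\begin{theorem}\label{thm:defect}
Suppose that the empty string is good. For good $S$, the module $X_S^\bullet$ has rank zero if $S$ is definite and rank one otherwise. The fractional ideal
\[
\fd^\bullet=\frac{(\cL_S^\bullet)^2}{\Char X_S^\bullet}\quad(S\text{ definite}),\qquad
\fd^\bullet=\frac{\Char((X_S^\bullet)^*/\LL\kappa_S^\bullet)^2}{\Char(X_S^\bullet)_\tor}\quad(S\text{ indefinite})
\]
is independent of the good string $S$, and is contained in $\LL$.
\end{theorem}
\begin{proof}
If $S$ is good and definite, every $S\ell$ is good by \eqref{eq:laws}. If $S$ is good and indefinite, some $S\ell$ is good by Lemma~\ref{lem:cheb}. Of two consecutive good strings, one is definite and has a torsion module by Proposition~\ref{prop:ann}. So Lemma~\ref{lem:switch} applies to the conditions $H_\ell^\ur$ and $H_\ell^{\rm ord}$. It gives the ranks and the independence of $S$.

Let $\fP$ have height one. Choose a good definite $S$ for which the length of $(X_S^\bullet)_\fP$ is least. It suffices to show that this length is zero. If not, choose $\ell$ with $y_\ell\ne0$ in $(X_S^\bullet)_\fP$. The ideal $I$ in the proof of Lemma~\ref{lem:switch} kills $y_\ell$, so $I\subset\fP$. Hence $(X_{S\ell}^\bullet)_\tor$ has smaller length at $\fP$ than $X_S^\bullet$. Let $\xi$ generate $(X_{S\ell}^\bullet)^*$. It is non-zero modulo $\fP$, so there is $\ell'$ with $v_{\ell'}(\xi)\notin\fP$. Then $S\ell\ell'$ is good. For this step $I\not\subset\fP$, so $X_{S\ell\ell'}^\bullet$ and $(X_{S\ell}^\bullet)_\tor$ have the same length at $\fP$. This contradicts the choice of $S$.
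\end{proof}

For a definite datum, the empty string is good by Proposition~\ref{prop:mu}. Thus $\Char X_\emptyset^\bullet$ divides $(\cL^\bullet)^2$, which is prime to $\varpi$. This proves Theorem~\ref{thm:A}, and shows that $\fd^\bullet$ is prime to $\varpi$. \qed

\begin{remark}\label{rk:exc}
Let $p$ be odd and inert, and let $a=0$. Then the elements $\cL_S^\sharp/\omega_0$ and $\kappa_S^\sharp/\omega_0$ are integral. They satisfy \eqref{eq:laws} and the same local conditions. The proof above therefore gives $\fd^\sharp\subset(\omega_0^2)$.
\end{remark}

\section{Level raising in characteristic zero}\label{sec:raise}

From now on $p$ is odd and $N$ is square-free. In this section the datum is definite.

\subsection{Generic ultraprimes}
Let $W$ be a quadratic twist of $V$, or $\ad=\ad^0V$, or $\ad(1)$. Patching the groups $H^1(G_{\QQ,\Sigma'\cup S_i},-)$ for the finite quotients of a lattice, and inverting $p$, gives a finite-dimensional space $H^1_S(W)$. Here $\Sigma'$ is the set of primes ramified in $\Omega$. Poitou--Tate duality passes to the limit. The local cohomology at an ultraprime is $W^{\tau=1}\oplus W^{\tau=-1}$, the sum of its unramified and ramified parts.

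The Lie algebra of $\Gal(\Omega/\QQ)$ is reductive, and acts on $W$ semisimply and without invariants. Hence $H^1(\Omega/\QQ,W)=0$. So if $0\neq\xi\in H^1_S(W)$, then $\xi(\fG)$ spans the irreducible module $W$. We choose $\ell(h)$ as in \S\ref{ss:cheb}, taking these cocycles into account too. The localization of $\xi$ at $\ell(h)$ is then the projection of $\xi(h)$ to $W^{\tau=1}$.

A \emph{generic condition} on $h$ is the non-vanishing of a non-zero function on $\fG$ which is a polynomial in homomorphisms from $\fG$ to the additive group of a field of characteristic zero. Finitely many such conditions can be met at once. Indeed, if $h_k$ meets the $k$-th, then each function restricts to a non-zero polynomial in the exponents of $\prod h_k^{n_k}$. By Lemma~\ref{lem:cheb}, the condition $v_\ell(\xi)\ne0$ is generic for $0\ne\xi\in Y_S^*$ and for either sign. So we may keep all strings good, and we do so.

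We make one further convention. If $\ell^0$ is the first member of a string, put $b_i=a_{\ell^0_i}(f)-\epsilon_{\ell^0}(\ell^0_i+1)$. This is non-zero by the Weil bound. We choose all later members so that their $i$-th Frobenius elements act on $T_f/b_i^2$ as $\tau$ does.

\begin{proposition}\label{prop:raise}
Let a non-empty string be given. By appending ultraprimes of sign $+$, each subject to finitely many prescribed generic conditions depending on its predecessors, one can reach a string $S$ whose length has a prescribed parity and which has the following property. For almost all $i$ there is a weight two newform $g_i$ on $\Gamma_0(NS_i)$ with coefficients in $\cO$, and there are integers $k_i\to\infty$, such that:
\begin{itemize}
\item[i)] $T_{g_i}/p^{k_i}\simeq T_f/p^{k_i}$, and $a_{\ell_i}(g_i)=\epsilon_\ell$ for $\ell\in S$;
\item[ii)] $\phi_{S_i}$ is congruent modulo $p^{k_i}$ to a surjective $g_i$-eigenfunctional $M_{S_i}\to\cO$;
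\item[iii)] $a_p(g_i)\ne0$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: two adjoint Selmer groups.} The local cohomology of $\ad$ at an ultraprime contains the unramified line and the Steinberg line $\Hom(V/V^+,V^+)$. Call their sum the relaxed condition, and let $(v_\ell,\partial_\ell)$ be coordinates on it. Our first Selmer structure is $\Hf$ at $p$, no condition at the other primes of $\Sigma'$, and Steinberg along the string. The second differs from it in being zero at $p$ and relaxed at $\ell^0$.

We have $\dim\Hf(\QQ_p,\ad)=1$ and $H^2(\QQ_q,\ad)=0$ for $q\in\Sigma'\setminus\{p\}$. So, by the Greenberg--Wiles formula, each Selmer group has the same dimension $\nu$ as its dual Selmer group. Let $v_\ell'$ be the functional on unramified classes for $\ad(1)$ given by pairing with the Steinberg line. If $\nu>0$, then for generic $\ell$ the functional $v_\ell$ is non-zero on the Selmer group and $v'_\ell$ is non-zero on the dual one. Appending $\ell$ then lowers $\nu$ by one. If $\nu=0$, appending $\ell$ gives $\nu\le1$. Hence we can reach a string $S^0$, of either parity, with $\nu\le1$ for both structures.

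Choose generic $\ell^1,\ell^2,\ell^3$, and put $S^m=S^0\ell^m$, so that $\nu(S^m)\leq 1$. We claim that for generic $\ell$, each structure has $\nu(S^m\ell)\ne0$ for at most one $m\in\{1,2,3\}$. If $\nu(S^m)=1$, then $\nu(S^m\ell)=0$ as above. If $\nu(S^m)=0$, there is a unique class $z_m$ satisfying the conditions of $S^m$, relaxed at $\ell$, with $\partial_\ell z_m=1$. Then $\nu(S^m\ell)\neq0$ exactly when $v_\ell z_m=0$.

Let $U$ and $U'$ be the patched cohomology of $\ad$ and $\ad(1)$ for $S^0\ell^1\ell^2\ell^3$, and let $U_{\rm loc}$ be the sum of the corresponding local groups for $\ad$. If $\nu(S^m)=0$, then
\[
0\to U\to U_{\rm loc}\to(U')^\vee\to0
\]
is exact, where ${}^\vee$ here denotes the linear dual, and the local conditions of $S^m$ are the image of a section $s_m$. By reciprocity, the localization of $z_m$ in $U_{\rm loc}$ is $-s_m(v'_\ell)$. For two such indices $m\ne m'$ we get
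\[
v_\ell(z_m-z_{m'})=v_\ell\bigl((s_{m'}-s_m)(v_\ell')\bigr).
\]
Since $s_m\neq s_{m'}$, this is a non-zero bilinear function of $(v_\ell,v'_\ell)\in U^\vee\times(U')^\vee$. As $h$ varies, these pairs form a subgroup. It spans $U^\vee\times(U')^\vee$, because $\ad$ and $\ad(1)$ are irreducible and non-isomorphic. So $v_\ell z_m\ne v_\ell z_{m'}$ is a generic condition, and the claim follows. There are two structures and three indices, so both Selmer groups vanish for some $S=S^m\ell$.

\emph{Step 2: Newton's method.} Let $\mathbb T_i$ be the image of $R^{\rm u}$ in the endomorphisms of the part of $M_{S_i}$ where each $w_\ell$ equals $\epsilon_\ell$. It is reduced and finite flat over $\cO$. Since $\phi_{S_i}$ is surjective by Proposition~\ref{prop:rec}, the form $f$ defines maps $\mathbb T_i\to\cO/p^{k_i}$ with $k_i\to\infty$. Write $\mathbb T_i=\cO[[y_1,\dots,y_n]]/I_i$, with $n$ independent of $i$, so that this map is evaluation at $y=0$.

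There are $P_1,\dots,P_n\in I_i$ whose Jacobian determinant at $0$ has valuation at most $C$, with $C$ independent of $i$. Otherwise we would get maps $\mathbb T_i\to(\cO/p^{k_i'})[\varepsilon]/\varepsilon^2$ with $k_i'\to\infty$, non-constant modulo $\varpi$. These deformations are flat at $p$ and Steinberg at $S_i$. Their limit would be a class in the first Selmer group. It would be non-zero, since integral patched cohomology is torsion-free, as $H^0(\QQ,\ad^0T/\varpi)=0$.

Newton's method now gives a common zero $y^0\equiv0\bmod p^{k_i-C}$ of $P_1,\dots,P_n$. Write $(P_1,\dots,P_n)^t=\mathsf M\cdot(y-y^0)$ with $\mathsf M$ a matrix of power series. Then $\det\mathsf M\cdot(y-y^0)=0$ in $\mathbb T_i$. If $y^0$ were not a point of $\mathbb T_i$, then $\det\mathsf M$ would vanish at all $\bar\QQ_p$-points of $\mathbb T_i$, and so would be zero in $\mathbb T_i$. But its value at $0$ has valuation at most $C$, so its image in $\cO/p^{k_i}$ is non-zero. Hence $y^0$ is a point, and it gives a newform $g_i$ satisfying i). The level is exactly $NS_i$ for almost all $i$, because $T_f$ is ramified at each $q\mid N$. Also $a_p(g_i)\to a_p(f)$, by \S\ref{sec:setup}.

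Transport a surjective $g_i$-eigenfunctional through the isomorphism $\overline M_{S_i}\simeq\overline M_1$. The resulting functionals on $M_1$ converge to a surjective $f$-eigenfunctional, which is a unit multiple of $\phi$. This gives ii), after decreasing $k_i$.

\emph{Step 3: the value of $a_p$.} Suppose that $a_p(g_i)=0$ for almost all $i$. Then $a_p(f)=0$. Let $m_i$ be largest with $T_{g_i}\simeq T_f$ modulo $\varpi^{m_i}$. Comparing traces at $\ell^0_i$ gives $\varpi^{m_i}\mid b_i$. Modulo $\varpi^{2m_i}$, the two representations differ by a class in $H^1(\QQ,\ad^0T/\varpi^{m_i})$ which is non-zero modulo $\varpi$. It is trivial at $p$, since $T_{g_i}\simeq T_f$ over $\QQ_p$ and such an isomorphism is scalar modulo $\varpi^{m_i}$. In an eigenbasis for Frobenius one sees that it is relaxed at $\ell^0$. By our convention on $b_i$ it is Steinberg at the other members of $S$. Its limit is a non-zero class in the second Selmer group, a contradiction.
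\end{proof}

\subsection{Passage to the limit}
We write $H(g_i)$ and $X(g_i,\cF)$ for the modules $H$ and $X_\emptyset(\cF)$ of the datum $(g_i,K,\eta)$. By ii), the signed elements of $g_i$ converge to $\cL_S^\bullet$ or $\kappa_S^\bullet$. By (\textbf{fl}), a limit of $Q$-systems for the $g_i$ is a $Q$-system for $f$.

\begin{lemma}\label{lem:limit}
Let $\cF_i\subset H(g_i)$ be Lagrangians with bases converging to a basis of a Lagrangian $\cF\subset H$. Suppose that $X(g_i,\cF_i)$ and $X_S(\cF)$ are torsion. Let $z_i\to z\ne0$ in $\LL$. If $z_i$ divides $\Char X(g_i,\cF_i)$ in $\LL[1/p]$ for almost all $i$, then $z$ divides $\Char X_S(\cF)$ in $\LL[1/p]$.
\end{lemma}
\begin{proof}
Let $Y_i'$ be defined like $X(g_i,\cF_i)$, but without the relations at the primes dividing $Nc$. Up to a power of $\varpi$, the element $E$ is a product of Euler factors at the split primes dividing $N$. These are the same for $f$ and $g_i$. As in Lemma~\ref{lem:pres}, $Ez_i$ therefore divides $\Char Y_i'$ in $\LL[1/p]$. For almost all $i$, the $\mu$-invariant of $Ez_i$ is at most $C=\mu(Ez)$.

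Over $K_{\ell_i}$, the module $T_{g_i}$ has a submodule $\cO(1)$ lifting $T^+/p^{k_i}$. By Kummer theory, every class in $H_\ell^{\rm ord}/\fa$ lifts to the local cohomology of $g_i$. So $Y_S(\cF)/\fa$ surjects onto $Y_i'/\fa$ for almost all $i$. Let $D$ be the determinant in Lemma~\ref{lem:pres}. Comparing Fitting ideals gives $\varpi^CD\in(Ez_i)+\fa$. In the limit, $\varpi^CD\in(Ez)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We must show that $\fd^\bullet=\LL$, or $\fd^\sharp=(\omega_0^2)$ in the exceptional case. Recall that $\fd^\bullet$ is integral and prime to $\varpi$.

\subsection{The split case}
Consider the following condition on a datum.
\begin{itemize}
\item[(\textbf{spl})] Every prime dividing $pc$ splits in $K$, and $2$ splits in $K$ or divides the level.
\end{itemize}
The next statement combines the main results of \cite{CLW} and \cite{LZZ}. It is our only source of lower bounds.

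\begin{theorem}\label{thm:input}
Let $(g,K,\eta)$ be an indefinite datum of square-free level satisfying \textup{(\textbf{spl})}, with Heegner classes $\kappa_n$. Suppose that $X(g,H_{\bar\fp})$ is torsion and that $\log_\chi\kappa_n\ne0$ for infinitely many $\chi$, where $n$ is the level of $\chi$. Then there are a constant $C$ and an integer $\lambda_0\le\lambda(X(g,H_{\bar\fp}))$ such that, for all $\chi$ of large level $n$,
\[
2\ord_p\log_\chi\kappa_n=n+C+\lambda_0/\deg\Phi_n .
\]
\end{theorem}
\begin{proof}
Let $\Gamma_K=\Gamma^+\times\Gamma$ be the Galois group of the $\ZZ_p^2$-extension of $K$. Let $\mathfrak X$ be the dual of the Selmer group of $A$ over this extension, with no condition at one prime above $p$ and the unramified condition elsewhere. Let $\mathfrak L$ be the two-variable $p$-adic $L$-function of \cite[\S1]{CLW}. It is an element of $\hat\cO^\ur[[\Gamma_K]]$ divided by finitely many Euler factors, which do not vanish identically on the anticyclotomic line. By \cite[Theorems 8.2.1 and 8.2.3]{CLW},
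\begin{equation}\label{eq:CLW}
h\cdot\Char\mathfrak X\subset(\mathfrak L)\quad\text{for some }0\ne h\in\hat\cO^\ur[[\Gamma^+]].
\end{equation}
Their hypotheses hold here. The level is square-free, prime to $p$, and divisible by a non-split prime. It is even if $2$ is non-split. The residual representation is irreducible over $K$, since $p$ splits. The character $\eta$ is absorbed into their Hecke character.

Let $\mathfrak L^-$ be the restriction of $\mathfrak L$ to the anticyclotomic line. Fix a character $\chi_1$ of $\Gamma$ coming from an unramified Hecke character of positive weight $k_1$. For $m\geq1$ and $k=mk_1$, the interpolation formula for $\mathfrak L$ has the shape
\[
\mathfrak L^-(\chi_1^m)=C_1z^m\,(k-1)!\,k!\;\mathcal E_p(\chi_1^m)^2\,L(g/K,\eta\chi_1^m,1).
\]
Here $C_1$ and $z$ are non-zero constants absorbing the periods, and $\mathcal E_p$ is the inverse Euler factor at one prime above $p$.

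Liu, Zhang and Zhang construct a rigid analytic function $\mathfrak L'$ on the characters of $\Gamma$ with an interpolation formula of the same shape, for other constants \cite[Theorem 3.2.10]{LZZ}. Their $p$-adic Waldspurger formula \cite[Theorem 3.3.2]{LZZ} computes its values at finite order characters. The value is the product of the logarithms of two complex conjugate toric averages of Heegner points, times a ratio of local $\varepsilon$- and $L$-factors at $p$, divided by the product of the local toric integrals. Take our test vector and $\chi$ of level $n\ge1$. Up to factors of constant valuation, each logarithm is $p^{-n}\log_\chi\kappa_n$, the ratio is $1$, and the product of the local integrals is $p^{-n}$ (see \cite[\S3]{CST} for these integrals). Thus
\[
\ord_p\mathfrak L'(\chi^{\pm1})=2\ord_p\log_\chi\kappa_n-n+\text{constant},
\]
where the sign depends only on conventions.

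In particular $\mathfrak L'\ne0$, and hence $\mathfrak L^-\ne0$. Translation by $\chi_1$ multiplies the meromorphic function $\mathfrak L'/\mathfrak L^-$ by a constant. Each orbit of this translation is infinite and lies in a closed disc. So the quotient has no zeros or poles, and therefore has constant absolute value. This gives the asserted formula with $\lambda_0=\lambda(\mathfrak L^-)$.

Let $\gamma^+$ generate $\Gamma^+$. Since $\mathfrak L^-\ne0$, we may take $h$ prime to $\gamma^+-1$ in \eqref{eq:CLW}. The Fitting ideal of $\mathfrak X$ lies in $\Char\mathfrak X$ and commutes with base change. So $\mathfrak L^-$ divides $\Char(\mathfrak X/(\gamma^+-1))$ after inverting $p$. Next, $\mathfrak X/(\gamma^+-1)$ and $X(g,H_{\bar\fp})$ agree after inverting $p$. Indeed, the local invariants vanish at $p$, and away from $p$ the Euler factors are prime to $\gamma^+-1$. Complex conjugation shows that the choice of the prime above $p$ does not affect $\lambda$-invariants. The inequality follows.
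\end{proof}

\begin{proposition}\label{prop:spl}
For a definite datum of square-free level satisfying \textup{(\textbf{spl})}, we have $\fd^\sharp=\fd^\flat=\LL$.
\end{proposition}
\begin{proof}
For good indefinite $S$, write $\loc_\fp\kappa_S^\bullet=y_S^\bullet d_\fp^\bullet$, with $d_\fp$ as in Proposition~\ref{prop:split}. Write also $H_{\bar\fp}=\LL d_{\bar\fp}^\bullet\oplus\LL z'$ with $\langle d_\fp^\bullet,z'\rangle=1$. If $y_S^\bullet\ne0$, apply Lemma~\ref{lem:switch} to $H^\bullet$ and $H_{\bar\fp}$. It shows that $X_S(H_{\bar\fp})$ is torsion and that
\begin{equation}\label{eq:Gr}
\fd^\bullet=(y_S^\bullet)^2/\Char X_S(H_{\bar\fp}).
\end{equation}

Let $S'$ be good and definite. As $X_{S'}^\bullet$ is torsion, \eqref{eq:PT} gives a class $\xi\in Y_{S'}^*$ whose localization is congruent to $tz'$, with $t\neq0$, modulo the conditions defining $X_{S'}^\bullet$. Pairing $\xi$ with $\kappa_{S'\ell}^\bullet$ gives $ty_{S'\ell}^\bullet+\cL_{S'}^\bullet v_\ell(\xi)=0$. So $y_{S'\ell}^\bullet\ne0$ for generic $\ell$. We may thus apply Proposition~\ref{prop:raise} to get a good indefinite $S$ with $y_S^\bullet\ne0$.

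Let $y_i^\sharp,y_i^\flat$ be the analogous elements for $g=g_i$ and the empty string. Up to units $y_i^\bullet\to y_S^\bullet$, so $y_i^\bullet\ne0$ for almost all $i$. Theorem~\ref{thm:defect} and \eqref{eq:Gr} therefore apply to $g$.

Let $n$ be large, even if $\bullet=\sharp$ and odd if $\bullet=\flat$. By \eqref{eq:moda}, the $\bullet$-coordinate of $r_n$ is not divisible by $\Phi_n$. Choose $\chi$ of level $n$ at which it does not vanish. At $\chi$, the classes $d^\sharp,d^\flat$ attached to $g$ and $\fp$ are independent. The class
\[
\loc_\fp\kappa_n=y_i^\sharp u_nd^\sharp+y_i^\flat v_nd^\flat
\]
lies on the Bloch--Kato line, which is spanned by $d_n=u_nd^\sharp+v_nd^\flat$. Hence $\log_\chi\kappa_n=\chi(y_i^\bullet)\log_\chi d_n$. Comparing Proposition~\ref{prop:split} ii) with Theorem~\ref{thm:input} gives
\[
2\lambda(y_i^\bullet)=\lambda_0\le\lambda(X(g_i,H_{\bar\fp})).
\]
The ideal \eqref{eq:Gr} for $g_i$ is integral, so it is generated by a power of $\varpi$. By Lemma~\ref{lem:limit} the same holds for $f$. Since $\fd^\bullet$ is prime to $\varpi$, it equals $\LL$.
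\end{proof}

\subsection{Two lemmas}
Consider a definite datum whose Bloch--Kato Selmer group $\Sel(K,A)$ is finite. For $q\in\Sigma\setminus\{p\}$ let $t_q$ be the length of $H^1(\QQ_q,T)/H^1_\ur(\QQ_q,T)$. It is zero for $q\mid c$. Put
\[
m(f,K,\eta)=\operatorname{length}\Sel(K,A)+2\sum_{q\mid N^+}t_q .
\]

\begin{lemma}\label{lem:control}
Let $\bullet=\flat$, or let $p$ split. Suppose that $p$ splits or that $P\ne0$. Then the image of $H^\bullet$ in $H^1(K_p,T)$ is a submodule of $\Hf(K_p,T)$ of finite colength $n^\bullet$, and
\[
2\ord_\varpi P=m(f,K,\eta)+n^\bullet+\ord_\varpi\fd^\bullet(\mathbf 1).
\]
If $p$ splits, then $n^\bullet=0$.
\end{lemma}
\begin{proof}
If $p$ splits, the assertions about the image follow from Proposition~\ref{prop:split}. If $P\ne0$, apply Proposition~\ref{prop:ann} with $\fP=(\gamma-1)$, using \eqref{eq:value}. It shows that the $\bullet$-components of $Q$-systems span $\Hf(K_p,V)$. As $H^\bullet$ has two generators, the first assertion follows.

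The quotient of $Y_\emptyset/(\gamma-1)$ by $j(\Hf(K_p,T))$ is dual to the Bloch--Kato Selmer group with the conditions at $\Sigma\setminus\{p\}$ removed. By Poitou--Tate duality its length is
\[
\operatorname{length}\Sel(K,A)+\sum_{q\in\Sigma\setminus\{p\}}\operatorname{length}H^1(K_q,T).
\]
The determinant of Lemma~\ref{lem:pres}, evaluated at $\mathbf 1$, has valuation equal to this length plus $n^\bullet$. Since $H^0(K_q,T)=0$, the number $\ord_\varpi E(\mathbf 1)$ is the sum of the lengths of the images of the maps $H_q\to H^1(K_q,T)$. An inert $q$ splits completely in $K_\infty/K$, and the image is everything. A split $q$ is finitely decomposed, and the image is the unramified subgroup. Hence $(\Char X_\emptyset^\bullet)(\mathbf 1)$ has valuation $m(f,K,\eta)+n^\bullet$. Now use \eqref{eq:value}.
\end{proof}

\begin{lemma}\label{lem:basis}
Consider a definite datum with $p$ inert and $\fd^\flat=\LL$. Then $d\mapsto d^\flat$ maps $\cQ^0$ onto $H^\flat$, and is injective if $a\ne0$.
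\end{lemma}
\begin{proof}
If $a=0$, then $(0,x)\in\cQ^0$ for all $x\in H_0^\flat$, so $H^\flat=H_0^\flat$ and the claim holds. Let $a\ne0$, and let $\fP$ have height one. The proof of Theorem~\ref{thm:defect} gives a good definite $S$ with $(X_S^\flat)_\fP=0$. As $\fd^\flat=\LL$, we have $\cL_S^\flat\notin\fP$. By Proposition~\ref{prop:ann}, $\cQ^0\to H^\flat$ is surjective at $\fP$.

Take $\fP=(\varpi)$. Proposition~\ref{prop:inert} then shows that $H^\flat$ reduces into $H_0^\flat/\varpi$. Suppose that $0\neq d\in\cQ^0$ and $d^\flat=0$. We may divide $d$ by a power of $\varpi$ so that $d^\natural\notin\varpi H$. By Proposition~\ref{prop:iso}, $d^\natural$ is orthogonal to $H^\flat$, so it lies in $H^\flat$. But it reduces into $H_0^\sharp/\varpi$, a contradiction. This proves injectivity.

Finally, $d\mapsto(d^\flat,d^\natural)$ embeds $\cQ^0$ in $H^2$ with cokernel free of $\varpi$-torsion. So $\cQ^0$ is free. An injection of free modules which is surjective at all primes of height one is bijective.
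\end{proof}

\subsection{Four quadratic twists}
From now on the datum is $(f,K,1)$, as in Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:four}
Let $\bullet=\flat$, or let $p$ split. Then $\fd^\bullet=\LL$. Moreover, $H^\bullet$ is a direct summand of $H$.
\end{proposition}
\begin{proof}
Choose a prime $r\equiv3\bmod4$, with $r\nmid3pND_K$, such that in $K'=\QQ(\sqrt{-r})$ the primes dividing $N^-$ are inert and all other primes dividing $2pND_K$ split. Let $\eta_K$ and $\eta_{K'}$ be the quadratic characters of the two fields, and assume $K'\subset\Omega$. The twists of $f$ by $1,\eta_K,\eta_{K'},\eta_K\eta_{K'}$ all have the same root number. By Nekov\'a\v r's parity theorem \cite{Nek13}, the dimensions of their Bloch--Kato Selmer groups over $\QQ$ have the same parity.

For each of these four characters $\psi$ and each string $S$, consider the Selmer group in $H^1_S(V\otimes\psi)$ defined by $\Hf$ at $p$ and by the cohomology of $V^+\otimes\psi$ along $S$. The local cohomology at an ultraprime $\ell$ is a hyperbolic plane. The line given by $V^+\otimes\psi$ is the unramified line if $\psi(\tau)=-\epsilon_\ell$, and the other isotropic line if $\psi(\tau)=\epsilon_\ell$. In the first case, appending $\ell$ does not change the Selmer group. In the second, appending a generic $\ell$ changes its dimension from $\nu$ to $|\nu-1|$.

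So we first append ultraprimes of sign $-$ until the groups for the two odd characters vanish. We then append enough of sign $+$ to bring the other two dimensions down to at most one, and apply Proposition~\ref{prop:raise}. By the parity statement, we obtain a good definite $S$ for which all four groups vanish.

For almost all $i$, the four twists of $g=g_i$ then have finite Selmer groups. Otherwise, integral Selmer classes that are non-zero modulo $\varpi$ would converge to a non-zero patched class. It would satisfy the condition at $p$ by (\textbf{fl}). It would satisfy the condition at $\ell\in S$, because the local cohomology of $T_g$ over $K_{\ell_i}$ comes from the submodule $\cO(1)$.

The four data $(g,K,1)$, $(g,K,\eta_{K'})$, $(g,K',1)$ and $(g,K',\eta_K)$ are definite. They have the same Shimura set and the same eigenfunction $\phi_g$. For each of them, Gross's formula, in the form of \cite[Theorem 1.2]{CST}, reads
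\[
L(g/K,\eta,1)=\frac{8\pi^2(g,g)}{u^2\sqrt{|D_K|c^2}}\cdot\frac{P^2}{\langle\phi_g,\phi_g\rangle},
\]
with $K$ replaced by $K'$ in the last two cases. The product of the first two $L$-values equals the product of the last two, since both are the product over the four twists. Hence
\begin{equation}\label{eq:fourP}
\ord_\varpi\bigl(P(g,K,1)P(g,K,\eta_{K'})\bigr)=\ord_\varpi\bigl(P(g,K',1)P(g,K',\eta_K)\bigr).
\end{equation}
As $p$ is odd, the Selmer groups over $K$ and $K'$ decompose in the same way. The primes dividing $N^+$ split in both fields, so the numbers $t_q$ are the same for all four data. Therefore
\begin{equation}\label{eq:fourm}
m(g,K,1)+m(g,K,\eta_{K'})=m(g,K',1)+m(g,K',\eta_K).
\end{equation}

The two data over $K'$ satisfy (\textbf{spl}). By Proposition~\ref{prop:spl} and Lemma~\ref{lem:control}, they have $2\ord_\varpi P=m<\infty$. By \eqref{eq:fourP}, the two data over $K$ have $P\ne0$, so Lemma~\ref{lem:control} applies to them. Adding its two formulas and using \eqref{eq:fourP} and \eqref{eq:fourm}, we find that a sum of four non-negative terms is zero. Hence $\fd^\bullet=\LL$ and $n^\bullet=0$ for $(g_i,K,1)$.

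In particular $H(g_i)^\bullet$ is a direct summand. By Proposition~\ref{prop:split} or Lemma~\ref{lem:basis}, it has a basis consisting of $\bullet$-components of $Q$-systems. The limit of these bases lies in $H^\bullet$ and is independent modulo $\fm$. So it is a basis of $H^\bullet$, which is thus a direct summand. By Lemma~\ref{lem:limit}, $(\cL_S^\bullet)^2$ divides $\Char X_S^\bullet$ in $\LL[1/p]$. Therefore $\fd^\bullet=\LL$.
\end{proof}

\subsection{The sign $\sharp$ at inert primes}
Let $p$ be inert, and define $\cL^\natural\in\LL$ by the same formula as $d^\natural$.

\emph{Suppose that $a\neq0$.} By Proposition~\ref{prop:four} and Lemma~\ref{lem:basis}, $\cQ^0$ has a basis $d,d'$ such that $d^\flat,d'^\flat$ are independent modulo $\fm$. By Proposition~\ref{prop:inert},
\begin{equation}\label{eq:Hbasis}
d^\flat,\ d'^\flat,\ d^\natural,\ d'^\natural\quad\text{form a basis of }H.
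\end{equation}
Let $\cF_{x,y}$ be the span of $xd^\flat+yd^\natural$ and $xd'^\flat+yd'^\natural$. By Lemma~\ref{lem:pres}, $Y_\emptyset(\cF_{x,y})$ has a square presentation. Its determinant $D(x,y)$ is a binary quadratic form over $\LL$.

The identity in the proof of Proposition~\ref{prop:ann} holds for both signs, and $\loc_p\kappa_\ell\in\cQ^0$. Take linear combinations of these identities over an algebraic closure of the fraction field of $\LL$. They show that $D(x,y)\ne0$ whenever $x\cL^\flat+y\cL^\natural\ne0$. So $D$ is a scalar multiple of $(x\cL^\flat+y\cL^\natural)^2$. Setting $(x,y)=(1,0)$ and using $\fd^\flat=\LL$ shows that the scalar generates $(E)$.

If $x,y\in\LL$ are coprime, then $\cF_{x,y}$ is saturated by \eqref{eq:Hbasis} and isotropic by Proposition~\ref{prop:iso}. So it is Lagrangian, and
\begin{equation}\label{eq:allsigns}
\Char X_\emptyset(\cF_{x,y})=(x\cL^\flat+y\cL^\natural)^2
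\end{equation}
whenever the right side is non-zero. The pair $(x,y)=(-a/(p+1),\omega_0)$ is coprime because $a\neq0$. It gives $\cF_{x,y}=H^\sharp$ and $x\cL^\flat+y\cL^\natural=\cL^\sharp$. Hence $\fd^\sharp=\LL$.

\emph{Suppose that $a=0$.} Apply Proposition~\ref{prop:raise} to obtain a definite string $S$, good for $\sharp$, and forms $g_i$ with $a_p(g_i)\ne0$. The elements $\cL^\natural$ for $g_i$ converge to $\cL_S^\sharp/\omega_0\neq0$. By \eqref{eq:Hbasis}, the classes $d^\natural,d'^\natural$ for $g_i$ converge to two elements of $H$ that are independent modulo $\fm$. Their multiples by $\omega_0$ are $\sharp$-components of $Q$-systems for $f$, so they form a basis of $H^\sharp$. Now use \eqref{eq:allsigns} for $g_i$, with $(x,y)=(0,1)$, and Lemma~\ref{lem:limit}. They show that $(\cL_S^\sharp/\omega_0)^2$ divides $\Char X_S^\sharp$ in $\LL[1/p]$. Together with Remark~\ref{rk:exc}, this gives $\fd^\sharp=(\omega_0^2)$. The proof of Theorem~\ref{thm:B} is complete. \qed

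\end{document}
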